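\documentclass[12pt]{amsart}
\allowdisplaybreaks[1]
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\MM}{\mathcal M}
\newcommand{\dfn}[1]{{\bf #1}}

\title[An integrated Julia-Carath\'eodory theorem]{An integrated tangential Julia-Carath\'eodory theorem in one and several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

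\begin{abstract}
The Julia quotient of an analytic map $f$ compares how far $f(z)$ and $z$ are from their respective boundaries. Pascoe, Sargent and Tully-Doyle characterized $\gamma$-regularity of a self-map of the upper half plane by boundedness of an amortized Julia quotient on a tangential region. Unless $\gamma$ decays rapidly, their region depends on the map. We show that $\gamma$-regularity is equivalent to integrability of the Julia quotient along the edge of a region determined, up to scale, by $\gamma$ alone. This holds for every monotone $\gamma$ which is $O(t)$, in any number of variables. It also holds on the disk. On the polydisk it holds under a mild condition on $\gamma$, and can fail without it. We prove that their decay hypotheses are necessary for tests by boundedness on regions fixed in advance, and we extend Nevanlinna's criterion for higher order regularity to $n$ variables.
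\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be an analytic map from a domain $D\subsetneq\C^n$ into the closure of a domain $\Omega\subsetneq\C$. Its \dfn{Julia quotient} is
\[
J_f(z)=\frac{\dist(f(z),\partial\Omega)}{\dist(z,\partial D)}.
\]
We use the norm $|z|=\max_m|z_m|$ and take $D$ to be the product $\Pi^n$ of upper half planes. A \dfn{Pick function} is an analytic $f:\Pi^n\to\overline\Pi$, and a \dfn{Schur function} is an analytic $\Phi:\Pi^n\to\D$. For these,
\[
J_f(z)=\frac{\im f(z)}{\min_m\im z_m},\qquad J_\Phi(z)=\frac{1-|\Phi(z)|}{\min_m\im z_m}.
\]
Maps from the polydisk to the disk become Schur functions in exponential coordinates. We always work at the boundary point $0$. We write $\one=(1,\dots,1)$ and $Q_d=\{x\in\R^n:|x|<d\}$.

A statement holds \dfn{nontangentially} if it holds in every \dfn{Stolz region} $\{z:\min_m\im z_m\ge |z|/M\}$. In one variable, Julia \cite{ju} and Carath\'eodory \cite{car} showed that nontangential boundedness of the quotient amounts to the existence of an angular derivative. Pascoe, Sargent and Tully-Doyle \cite{pst} found that the same quotient detects higher regularity if $z$ may approach tangentially. We recall their notions in a form that makes sense for every $n$.

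A \dfn{gauge} is a nondecreasing function $\gamma:(0,\infty)\to(0,\infty)$ which is $O(t)$ as $t\to0$. We put $\gamma(0)=0$. For a gauge $\la$, the \dfn{$\la$-Stolz region} is
\[
S^\la=\{x+iy\in\Pi^n:\min_m y_m\ge\la(|x|)\},
\]
and its \dfn{floor} consists of the points $x+i\la(|x|)\one$, $x\neq0$.

The \dfn{Nevanlinna measure} $\mu=\mu_f$ of a Pick function is the weak limit of $\im f(x+iy\one)\dd x$ as $y\to0$. We call $f$ \dfn{$\gamma$-regular} if
\[
\int_{Q_1}\frac{\dd\mu(t)}{|t|^{n-1}\gamma(C|t|)}<\infty\quad\text{for some }C>0,
\]
where the integrand is $+\infty$ at $t=0$. For $n=1$ this is the definition in \cite{pst}. A Schur function $\Phi$ is \dfn{$\gamma$-regular} if one of the Pick functions
\[
f_\alpha=i\,\frac{\alpha+\Phi}{\alpha-\Phi},\qquad\alpha\in\T,
\]
is $\gamma$-regular. For a Pick or Schur function $h$ and a positive function $\la$, the \dfn{amortized Julia quotient} is
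\[
AJ_{h,\la}(d)=\frac1{(2d)^n}\int_{Q_d}J_h(x+i\la(d)\one)\dd x.
\]
We call it bounded if it is bounded as $d\to0$. A function $\la$ which is $o(t)$ is a \dfn{$\gamma$-augury} if $\int_0^1t\la(Ct)\gamma(t)^{-2}\dd\gamma(t)<\infty$ for some $C>0$.

Let $n=1$ and let $\gamma$ be $O(t^2)$. By \cite[Theorem 1.1]{pst}, each of the following is equivalent to $\gamma$-regularity of a Pick function $f$:
\begin{itemize}
\item[(A)] $AJ_{f,\la}$ is bounded for some $\gamma$-augury $\la$;
\item[(B)] $J_f$ is bounded near $0$ on some $S^{\sqrt{D\gamma(Ct)}}$, \emph{provided that $\sqrt\gamma$ is a $\gamma$-augury};
\item[(C)] some $AJ_{f,\gamma(Ct)/Ct}$ is bounded, \emph{provided that $\gamma(t)/t$ is a $\gamma$-augury}.
\end{itemize}
The augury in (A) is built from $\mu_f$, and the provisos in (B) and (C) exclude every power of $t$. Pascoe and Tully-Doyle \cite{pt} extended (A) to bounded $\gamma$ by modifying the quotient, again in one variable and with an augury depending on $f$. Sections 7.1 and 7.4 of \cite{pst} ask for versions on the disk and in several variables.

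We replace boundedness by integrability. Define the \dfn{total Julia quotient} along the floor of $S^\la$ by
\[
TJ_{h,\la}=\int_{Q_1}J_h\big(x+i\la(|x|)\one\big)\frac{\dd x}{|x|^{n-1}}.
\]
Call a gauge \dfn{tame} if $\kappa(t)=1+\log\big(\gamma(2t)/\gamma(t)\big)$ satisfies $\kappa(s)\le A\kappa(t)$ for some $A\geq 1$ and all $0<t\le s\le1$. Every gauge with $\gamma(2t)=O(\gamma(t))$ is tame. So are gauges equal near $0$ to $\exp(-\log^2t)$, $\exp(-1/t)$ or $\exp(-e^{1/t})$.

\begin{theorem}\label{main}
Let $n\ge1$ and let $\gamma$ be a gauge.
\begin{enumerate}
\item A Pick function $f$ on $\Pi^n$ is $\gamma$-regular if and only if $TJ_{f,\gamma(Ct)}$ is finite for some $C>0$.
\item Suppose that $n=1$ or that $\gamma$ is tame. A Schur function $\Phi$ is $\gamma$-regular if and only if $TJ_{\Phi,\gamma(Ct)}$ is finite for some $C>0$.
\item Without tameness, Part (2) can fail on the bidisk, even when $\gamma$ is $O(t^2)$.
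\end{enumerate}
\end{theorem}

In one variable the test is simply
\[
\int_{-1}^1J_f\big(t+i\gamma(C|t|)\big)\dd t<\infty .
\]
As in (B) and (C), the region is known in advance, but there is no proviso. The change from a supremum to an integral cannot be avoided. We show in Theorem \ref{sharp} that if $\gamma$ is $O(t^{2+\ep})$, then boundedness on a countable family of regions can characterize $\gamma$-regularity only when the corresponding proviso in (B) or (C) holds. In several variables, Theorem \ref{expansion} identifies the regularity being measured: it describes nontangential polynomial expansions exactly in terms of $\mu$ and $AJ$.

Part (1) of Theorem \ref{main} is proved as Theorem \ref{pickthm}, Part (2) as Theorem \ref{schurthm}, and Part (3) as Theorem \ref{counter}.

\section{Motivation and application}

A Pick function is \dfn{regular to order $k$} if $f=P+o(|z|^k)$ nontangentially for some real polynomial $P$, that is, one with real coefficients. When $n=1$ and $k$ is odd, a theorem going back to Nevanlinna \cite{nev} says that this is the same as $t^{k+1}$-regularity. See \cite[Corollary 2.3]{pst}, and Bolotnikov and Kheifets \cite{bk} for the disk.

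The first order theory on polydisks was developed by Abate \cite{abate} and by Agler, McCarthy and Young \cite{amy}. Higher orders were treated in two variables by Agler and McCarthy \cite{am} and Pascoe \cite{pascoe}, and for rational inner functions by Bickel, Pascoe and Sola \cite{bps}. The work on higher orders rests on operator representations, which general Pick functions lack when $n\ge3$. The following criteria use only the Nevanlinna measure. For $K>1$, let $\Lambda_K$ be the double cone of all $t\in\R^n\setminus\{0\}$ whose coordinates have a common sign and modulus at least $|t|/K$.

\begin{theorem}\label{expansion}
Let $f$ be a Pick function on $\Pi^n$.
\begin{enumerate}
\item Let $s>1$ be a noninteger. The following are equivalent:
\begin{enumerate}
\item $f=P+O(|z|^s)$ nontangentially for a real polynomial $P$;
\item $\mu(Q_d)=O(d^{n+s})$;
\item $AJ_{f,t^s}$ is bounded.
\end{enumerate}
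\item Let $k\geq1$ be odd and let $K>1$. Then $f$ is regular to order $k$ if and only if
\[
\mu(Q_d)=o(d^{n+k})\quad\text{and}\quad\int_{\Lambda_K\cap Q_1}\frac{\dd\mu(t)}{|t|^{n+k}}<\infty.
\]
\item For every integer $k\ge1$, a $t^{k+1}$-regular function is regular to order $k$. The converse fails for $n=2$ and $k=1$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{expsec}.

\subsection{The disk and the polydisk}
Given an analytic $\ph:\D^n\to\D$ and $\tau\in\T^n$, put $\Phi(z)=\ph(\tau_1e^{iz_1},\dots,\tau_ne^{iz_n})$. The Julia quotients of $\ph$ and $\Phi$ are comparable near the boundary. The Nevanlinna measure of $f_\alpha$ is, up to a constant factor, the periodic lift of the Clark measure of $\ph$ at $\alpha$. So Theorem \ref{main} applies to $\ph$. On the disk it reads as follows.

\begin{corollary}
Let $\gamma$ be any gauge and let $\ph:\D\to\D$ be analytic. Some Clark measure of $\ph$ integrates $1/\gamma(C|\zeta-\tau|)$ for some $C>0$ if and only if
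\[
\int_{-1}^1J_\ph\big(\tau e^{it-\gamma(C|t|)}\big)\dd t<\infty\quad\text{for some }C>0.
\]
\end{corollary}

Only criterion (B) was carried to the disk in \cite{pst}. Corollary \ref{amortdisk} carries over (A) and (C) as well. Tangential behavior on the disk has also been studied through the canonical factorization, by Cargo \cite{cargo} for Blaschke products and recently by Luo and Malman \cite{lm}. The latter, extending work of Duan, Li and Mashreghi, determine when $J_\ph$ is bounded on a given region.

\subsection{Perturbation theory}
Rank one perturbations act on Cauchy transforms by the Aronszajn-Krein formula $F\mapsto F/(1+aF)$. For one-variable invariance results see \cite[Theorem 5.5]{pst} and \cite{pt}. We obtain invariance for every $n$ and every gauge.

\begin{corollary}
A nonconstant $\gamma$-regular Pick function $F$ on $\Pi^n$ has a real nontangential limit $F(0)$. If $a\in\R$ and $1+aF(0)\ne0$, then $F/(1+aF)$ is $\gamma$-regular.
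\end{corollary}

This is Theorem \ref{invariance} for $\Phi=(F-i)/(F+i)$. Indeed $F=f_1$, and $F/(1+aF)$ is a positive multiple of some $f_\alpha$ with $\alpha\neq\Phi(0)$, plus a real constant.

\section{Elementary properties of the Julia quotient in several variables}

Throughout, $d_j=2^{-j}$ and $\Gamma=[0,\infty)^n$. The open $r$-neighborhood of $E\subset\R^n$ is denoted $E^r$. The constants in $\lesssim$ and $\asymp$ may depend on the function, the gauge and other fixed parameters, but not on the point or the scale. Nontangential statements can be checked on the sets
\[
W^M_d=\{z:|z|\le Md,\ \min_m\im z_m\ge d/M\},\qquad M\ge2,
\]
and it is enough to do so for $d=d_j$.

We use the following standard facts; see \cite{vlad,ln}.

\begin{theorem}\label{rep}
Let $f$ be a Pick function on $\Pi^n$. There is a tempered distribution $F$ with $\supp\widehat F\subset\Gamma$ such that $f(z)=(2\pi)^{-n}\langle\widehat F,e^{iz\cdot\xi}\rangle$. For each $v\in(0,\infty)^n$ we have $f(\cdot+i\ep v)\to F$ as $\ep\to0$. The distribution $\im F$ is the positive measure $\mu$, and $\int\prod_m(1+t_m^2)^{-1}\dd\mu<\infty$. If $n=1$, then for some $b\ge0$,
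\begin{equation}\label{poisson}
J_f(x+iy)=b+\frac1\pi\int\frac{\dd\mu(s)}{(s-x)^2+y^2}.
\end{equation}
\end{theorem}

\begin{lemma}\label{sp}
Let $h$ be a Pick or Schur function.
\begin{enumerate}
\item If $0<y\le y'$, then $J_h(x+iy'\one)\le2J_h(x+iy\one)$.
\item If corresponding coordinates of $z$ and $z'$ are a bounded hyperbolic distance apart, then $J_h(z)\asymp J_h(z')$. In particular, $J_h\asymp J_h(id\one)$ on $W_d^M$.
\item If $\sum_jd_jJ_h(id_j\one)<\infty$, then $h$ has a nontangential limit at $0$. It is real in the Pick case and unimodular in the Schur case.
\end{enumerate}
\end{lemma}
\begin{proof}
For Pick functions, (1) follows from \eqref{poisson} applied to $\zeta\mapsto h(x+\zeta\one)$. For Schur functions, the Schwarz-Pick lemma shows that $y^{-1}(1-|h|)/(1+|h|)$ is nonincreasing along $x+iy\one$, which gives (1).

A Pick function with a real value is constant. Otherwise $h$ does not increase hyperbolic distances. On a hyperbolic disk of bounded radius in $\Pi$ or $\D$, the distance to the boundary is comparable to its value at the center, and a constant times this value bounds the Euclidean diameter. This proves (2). It also gives $|h(z)-h(id_j\one)|\lesssim d_jJ_h(id_j\one)$ on $W^M_{d_j}$, and (3) follows by telescoping.
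\end{proof}

For $x\in\R^n$ and $v\in(0,\infty)^n$, let $\mu_{x,v}$ be the Nevanlinna measure of the \dfn{slice} $\zeta\mapsto f(x+\zeta v)$. Write $\mu_x=\mu_{x,\one}$. By \eqref{poisson},
\begin{equation}\label{crude}
\int\frac{\dd\mu_{x,v}(s)}{1+s^2}\le\pi\im f(x+iv),\qquad\mu_x(-d,d)\le2\pi d\im f(x+id\one).
\end{equation}
The slices vary locally uniformly with $(x,v)$, so $\mu_{x,v}$ is continuous in $(x,v)$ when tested against $C_c(\R)$. The next lemma is a half plane form of the familiar disintegration of Clark measures; compare \cite{calzi}.

\begin{lemma}\label{slice}
For Borel sets $E\subset\R^n$ and Borel functions $q\ge0$ on $\R$,
\[
\int_E\int q\dd\mu_{x,v}\dd x=\int q(s)\,\mu(E+sv)\dd s.
\]
In particular,
\begin{equation}\label{sandwich}
2r\mu(E)\le\int_{E^r}\mu_x(-r,r)\dd x,\qquad\int_E\mu_x(-r,r)\dd x\le2r\mu(E^r).
\end{equation}
\end{lemma}
\begin{proof}
Let $u=\im f$. For $p\in C_c(\R^n)$ and $q\in C_c(\R)$,
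\[
\iint p(x)q(s)u(x+sv+i\ep v)\dd s\dd x=\iint p(t-sv)q(s)u(t+i\ep v)\dd s\dd t.
\]
Let $\ep\to0$. Dominated convergence applies on the left, because
\[
\int\frac{u(x+sv+i\ep v)}{1+s^2}\dd s\le\pi u(x+i(1+\ep)v).
\]
We obtain $\iint p(x)q(s)\dd\mu_{x,v}(s)\dd x=\iint p(t-sv)q(s)\dd s\dd\mu(t)$. Such products determine a Radon measure on $\R^n\times\R$, so the identity extends to nonnegative Borel functions.
\end{proof}

From \eqref{crude}, \eqref{sandwich} and Lemma \ref{sp} we get
\begin{equation}\label{noatom}
\mu(Q_d)\lesssim d^n\im f(id\one).
\end{equation}
Thus $\mu(\{0\})=0$ whenever $\im f(id_j\one)$ is bounded.

\section{The augur lemma and the integrated Julia-Carath\'eodory theorem}

We first give a local, $n$-variable version of the augur lemma \cite[Lemma 4.1]{pst}.

\begin{lemma}\label{augur}
Let $f$ be a Pick function, $E\subset\R^n$ a Borel set, and $y,r>0$. Then
\begin{align*}
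\int_EJ_f(x+iy\one)\dd x&\le\frac{\mu(E^r)}y+2\int_EJ_f(x+ir\one)\dd x,\\
\int_{E^r}J_f(x+iy\one)\dd x&\ge\frac2\pi\arctan\Big(\frac ry\Big)\frac{\mu(E)}y.
\end{align*}
\end{lemma}
\begin{proof}
Put $I(x)=\frac1\pi\int_{|s|<r}(s^2+y^2)^{-1}\dd\mu_x(s)$. For $|s|\ge r$ we have $(s^2+y^2)^{-1}\le2(s^2+r^2)^{-1}$. So \eqref{poisson} gives
\[
I(x)\le J_f(x+iy\one)\le I(x)+2J_f(x+ir\one).
\]
Integrate using Lemma \ref{slice}. For $|s|<r$ we have $E+s\one\subset E^r$ and $E\subset E^r+s\one$, and both bounds follow.
\end{proof}

The error term must now be bounded in terms of $\mu$. The product Poisson kernel decays too slowly along the coordinate axes to give the bound directly. We use instead the fact that $\widehat\mu$ vanishes off $\Gamma\cup-\Gamma$, which lets us recover $f$ from $\mu$ with rapidly decaying kernels. The dyadic summation follows the two-microlocal approach to pointwise smoothness; see Jaffard \cite{jaffard}. For an integer $k\ge0$ and $0<d\le1$, put
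\[
\rho_k(d)=d^{k+1}\Big(1+\int_d^2\frac{\mu(Q_r)}{r^{n+k+2}}\dd r\Big).
\]
By Fubini's theorem,
\begin{equation}\label{dini}
\sum_{j\geq0}\frac{\rho_k(d_j)}{d_j^k}\lesssim1+\int_0^2\frac{\mu(Q_r)}{r^{n+k+1}}\dd r\lesssim1+\int_{Q_2}\frac{\dd\mu(t)}{|t|^{n+k}}.
\end{equation}

\begin{lemma}[The approximation lemma]\label{approx}
Let $f$ be a Pick function and $k\ge0$. There are real polynomials $P_j$ of degree at most $k$ such that, for each $M$,
\[
|f-P_j|\lesssim\rho_k(d_j)\quad\text{on }W^M_{d_j}.
\]
In particular, $\im f(id_j\one)\lesssim\rho_0(d_j)$.
\end{lemma}
\begin{proof}
Let $N=2n+k+1$ and $a_l=2^{ln}\int(1+2^l|t|)^{-N}\dd\mu(t)$. Since $\int_{|t|\ge1}|t|^{-N}\dd\mu<\infty$, the layer cake formula gives
\[
a_l\lesssim d_l^{N-n}\Big(1+\int_{d_l}^2\frac{\mu(Q_r)}{r^{N+1}}\dd r\Big).
\]
Multiply by $d_l^{-k-1}$ and sum, using $\sum_{d_l\le r}d_l^n\le2r^n$. This yields
\begin{equation}\label{asum}
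\sum_{l=0}^j2^{(l-j)(k+1)}a_l\lesssim\rho_k(d_j).
\end{equation}
Note also that $a_l\le2^{n(l-j)}a_j$ for $l\ge j$.

Fix a real, even $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $0$. The entire functions
\[
F_j(z)=(2\pi)^{-n}\langle\widehat F,\chi(2^{-j}\xi)e^{iz\cdot\xi}\rangle
\]
converge to $f$ on $\Pi^n$. Let $\widetilde P_j$ be the Taylor polynomial of $F_j$ at $0$ of degree $k$. Define $P_j$ by taking the real parts of its coefficients. On $\R^n$, the function $\im F_j$ is the convolution of $\mu$ with a real Schwartz function dilated to scale $d_j$. Its derivatives of order $m$ at $0$ are therefore $O(2^{jm}a_j)$. Hence $|\widetilde P_j-P_j|\lesssim a_j$ for $|z|\le Md_j$.

The open cone
\[
\{\xi:\ y\cdot\xi>|\xi|/(2M)\text{ for all }y\in[1/M,M]^n\}
\]
contains $\Gamma\setminus\{0\}$ and misses $-\Gamma$. Choose a smooth function $\theta$ on $\R^n\setminus\{0\}$, homogeneous of degree $0$, supported in this cone and equal to $1$ near $\Gamma\setminus\{0\}$. Put $\psi(\xi)=\theta(\xi)(\chi(\xi)-\chi(2\xi))$. We have $2i\mu=F-\overline F$, and $\overline F$ has spectrum in $-\Gamma$. So $g_l=F_l-F_{l-1}$ is given by
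\[
g_l(z)=2^{ln}\int\Psi(2^l(z-t))\dd\mu(t),\qquad\Psi(z)=\frac{2i}{(2\pi)^n}\int\psi(\xi)e^{iz\cdot\xi}\dd\xi.
\]
Integration by parts shows that
\[
|\Psi(x+iy)|\lesssim\frac{(1+|y|)^N}{(1+|x|)^N}\sup_{\xi\in\supp\psi}e^{-y\cdot\xi}.
\]
Consequently,
\[
|g_l(x+iy)|\lesssim a_l\,(1+2^l|x+iy|)^{2N}\sup_{\xi\in\supp\psi}e^{-2^ly\cdot\xi}.
\]

Let $z\in W^M_{d_j}$. For $l>j$ the last estimate gives
\[
|g_l(z)|\lesssim a_j2^{(2N+n)(l-j)}\exp(-c2^{l-j})
\]
with $c>0$, so $|f(z)-F_j(z)|\lesssim a_j$. For $1\le l\le j$ it gives $|g_l|\lesssim a_l$ on the polydisk of radius $2Md_l$. By Cauchy's estimates, $g_l(z)$ differs from its Taylor polynomial of degree $k$ by $O(2^{(l-j)(k+1)}a_l)$. The corresponding error for $F_0$ is $O(d_j^{k+1})$. Add these errors and apply \eqref{asum}.
\end{proof}

Define the shells $\Sigma_j=Q_{d_j}\setminus Q_{d_{j+1}}$ and $\Sigma_j^*=\Sigma_{j-1}\cup\Sigma_j\cup\Sigma_{j+1}$ for $j\geq1$. The $d_{j+2}$-neighborhood of $\Sigma_j$ lies in $\Sigma_j^*$. For a gauge $\la$ and a Pick or Schur function $h$, set
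\[
T_j=d_j^{1-n}\int_{\Sigma_j^*}J_h\big(x+i\la(d_{j-1})\one\big)\dd x.
\]
On $\Sigma_j^*$ we have $\la(|x|)\le\la(d_{j-1})\lesssim d_j$. So Lemma \ref{sp} gives
\begin{equation}\label{Tj}
d_jJ_h(id_j\one)\lesssim T_j\lesssim\int_{\Sigma_j^*}J_h\big(x+i\la(|x|)\one\big)\frac{\dd x}{|x|^{n-1}}.
\end{equation}

We can now prove Part (1) of Theorem \ref{main}.

\begin{theorem}\label{pickthm}
Let $\gamma$ be a gauge. A Pick function $f$ on $\Pi^n$ is $\gamma$-regular if and only if $TJ_{f,\gamma(Ct)}<\infty$ for some $C>0$.
\end{theorem}
\begin{proof}
Let $\la$ be any gauge. Apply Lemma \ref{augur} with $E=\Sigma_j$, $r=d_{j+2}$ and $y=\la(d_{j-1})$. Here $r/y$ is bounded below, $y\le\la(4|x|)$ on $\Sigma_j$, and $y\ge\la(|x|)$ on $\Sigma_j^*$. With Lemma \ref{sp} we obtain
\begin{align}
\int_{\Sigma_j}J_f\big(x+i\la(4|x|)\one\big)\frac{\dd x}{|x|^{n-1}}&\lesssim\int_{\Sigma_j^*}\frac{\dd\mu(t)}{|t|^{n-1}\la(|t|)}+\im f(id_j\one),\label{upper}\\
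\int_{\Sigma_j}\frac{\dd\mu(t)}{|t|^{n-1}\la(4|t|)}&\lesssim T_j.\label{lower}
\end{align}
Now take $\la(t)=\gamma(Ct)$.

Suppose that $f$ is $\gamma$-regular with constant $C$. Since $\gamma$ is $O(t)$, we have $\int_{Q_2}|t|^{-n}\dd\mu<\infty$. Lemma \ref{approx} and \eqref{dini} with $k=0$ show that $\sum_j\im f(id_j\one)<\infty$. Summing \eqref{upper} gives $TJ_{f,\gamma(4Ct)}<\infty$.

Suppose that $TJ_{f,\gamma(Ct)}<\infty$. By \eqref{Tj}, $\sum_jT_j<\infty$ and $\im f(id_j\one)\to0$. So $\mu(\{0\})=0$ by \eqref{noatom}. Summing \eqref{lower} shows that $f$ is $\gamma$-regular with constant $4C$.
\end{proof}

For $n=1$ and $\gamma(t)=t$, this reduces to the classical criterion of Kac for $\int_{Q_1}|t|^{-1}\dd\mu<\infty$; see \cite{kk}. Among powers, $t$ is the end of the range. Indeed, for $0<p<1$ the measure of $f(z)=i(z/i)^{p-1}$ is a positive multiple of $|t|^{p-1}\dd t$, so $f$ is not $t^p$-regular. Yet $J_f(x+i|x|^p)\le|x|^{-p(2-p)}$ is integrable.

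Lowering the floor and inserting a weight covers the whole range of $\gamma$ considered in \cite{pt}.

\begin{corollary}
Let $\gamma$ be positive and nondecreasing on $(0,\infty)$, and put $\la(t)=t^2\gamma(t)$. A Pick function with $\mu(\{0\})=0$ is $\gamma$-regular if and only if
\[
\int_{Q_1}J_f\big(x+i\la(C|x|)\one\big)|x|^{3-n}\dd x<\infty\quad\text{for some }C>0.
\]
\end{corollary}
\begin{proof}
Apply \eqref{Tj}, \eqref{upper} and \eqref{lower} to the gauge $\la(Ct)$, multiply by $d_j^2$, and sum. The error terms are summable because $\im f(id_j\one)\lesssim1/d_j$ by \eqref{poisson}.
\end{proof}

\section{Interpretations of $\gamma$-regularity}

\subsection{Tests by boundedness}
We show that the provisos in (B) and (C) are necessary, even if other regions are allowed. The use of sparse point masses comes from \cite[Theorem 5.1]{pst}.

\begin{theorem}\label{sharp}
Let $n=1$, and let $\gamma$ be a continuous gauge such that $\int_0^1\sqrt{\gamma(t)}\,t^{-2}\dd t<\infty$.
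\begin{enumerate}
\item Suppose there are gauges $\la_1,\la_2,\dots$ such that a Pick function $f$ is $\gamma$-regular exactly when $J_f$ is bounded near $0$ on some $S^{\la_k}$. Then $\sqrt\gamma$ is a $\gamma$-augury.
\item Suppose there are positive functions $\la_1,\la_2,\dots$, each $O(t)$, such that a Pick function $f$ is $\gamma$-regular exactly when some $AJ_{f,\la_k}$ is bounded. Then $\gamma(t)/t$ is a $\gamma$-augury.
\end{enumerate}
In particular, neither kind of test exists for $\gamma(t)=t^p$ with $p>2$.
\end{theorem}
\begin{proof}
The hypothesis implies that $\gamma$ is $o(t^2)$ and $\int_0^1\gamma(t)t^{-3}\dd t<\infty$. To a finite measure $\mu$ on $(0,1)$ associate $f(z)=\frac1\pi\int(t-z)^{-1}\dd\mu(t)$. If $f$ is $\gamma$-regular with constant $C$, then by Fubini's theorem
\begin{equation}\label{cake}
\int_0^1\mu(0,t/C)\frac{\dd\gamma(t)}{\gamma(t)^2}\le\int\frac{\dd\mu(t)}{\gamma(Ct)}<\infty.
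\end{equation}
Fix a sequence $k(m)$ taking every positive integer value infinitely often.

(1): We claim that $\la_k\gtrsim\sqrt\gamma$ near $0$ for some $k$. Otherwise there are $t_m\to0$ with $\la_{k(m)}(t_m)^2\le4^{-m}\gamma(t_m)$. The measure $\sum2^{-m}\gamma(t_m)\delta_{t_m}$ gives a $\gamma$-regular $f$ with $J_f(t_m+i\la_{k(m)}(t_m))\ge2^m/\pi$. This $f$ fails every test, a contradiction.

Fix such a $k$ and take $\dd\mu=\sqrt{\gamma(t/2)}\dd t$ on $(0,1)$. Splitting \eqref{poisson} at $2|x|$ gives
\[
J_f(x+iy)\le\frac{\sqrt{\gamma(|x|)}}y+\frac4\pi\int_0^1\frac{\sqrt{\gamma(t/2)}}{t^2}\dd t.
\]
This is bounded on $S^{\la_k}$ near $0$, so $f$ is $\gamma$-regular. Since $\mu(0,t)\ge\frac t2\sqrt{\gamma(t/4)}$ for $t\leq1$, the conclusion follows from \eqref{cake}.

(2): We claim that $t\la_k(t)\gtrsim\gamma(t/2)$ near $0$ for some $k$. Otherwise there are $t_m\to0$ with $t_m\la_{k(m)}(t_m)\le4^{-m}\gamma(t_m/2)$. The measure $\sum2^{-m}\gamma(t_m/2)\delta_{t_m/2}$ gives a $\gamma$-regular $f$. Lemma \ref{augur} with $E=\{t_m/2\}$ and $r=t_m/2$ gives $AJ_{f,\la_k}(t_m)\gtrsim2^m$ along the $m$ with $k(m)=k$. This is again a contradiction.

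Fix such a $k$ and define $\mu$ on $(0,1)$ by $\mu(0,t)=\gamma(t/4)$. Then $\int t^{-2}\dd\mu<\infty$, so $J_f(id)$ is bounded. Lemma \ref{augur} with $E=Q_d$ and $r=d$ gives
\[
AJ_{f,\la_k}(d)\lesssim1+\frac{\gamma(d/2)}{d\la_k(d)}\lesssim1.
\]
Thus $f$ is $\gamma$-regular, and \eqref{cake} says that $\gamma(t)/t$ is a $\gamma$-augury.
\end{proof}

\subsection{Nontangential expansions}\label{expsec}
Divided differences give a converse to Lemma \ref{approx}. Fix $N\ge1$ and write $\prod_{l=1}^N(\sigma+l^2)^{-1}=\sum_{l=1}^Ne_l(\sigma+l^2)^{-1}$. For a function $g$ on $\Pi$, define
\[
\Delta_dg=d^{2-2N}\sum_{l=1}^Ne_l\frac{\im g(ild)}{ld}.
\]
Clearly $|\Delta_dg|\lesssim d^{1-2N}\max_l|g(ild)|$. Expanding at $\sigma=\infty$ shows that $\sum_le_l(-l^2)^m$ is $0$ for $0\leq m<N-1$ and $1$ for $m=N-1$. So if $g$ is a real polynomial of degree at most $2N-1$, then $\Delta_dg$ is its coefficient of $\zeta^{2N-1}$. If $g$ is a Pick function with measure $\nu$, then \eqref{poisson} gives
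\begin{equation}\label{divided}
\Delta_dg=b'+\frac1\pi\int\frac{\dd\nu(s)}{\prod_{l=1}^N(s^2+l^2d^2)},
\end{equation}
where $b'=b$ if $N=1$ and $b'=0$ otherwise.

\begin{lemma}\label{converse}
Let $f$ be a Pick function and $P$ a real polynomial. For some $M$,
\[
\mu(Q_d)\lesssim d^n\sup_{W_d^M}|f-P|.
\]
\end{lemma}
\begin{proof}
Choose $N$ with $2N-1>\deg P$. Then $\Delta_d$ annihilates $\zeta\mapsto P(x+\zeta\one)$ for real $x$. By \eqref{divided},
\[
\mu_x(-d,d)\lesssim d\max_l|(f-P)(x+ild\one)|.
\]
Integrate over $x\in Q_{2d}$ and use \eqref{sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
Let $P_{j,m}$ be the homogeneous part of degree $m$ of the polynomial $P_j$ in Lemma \ref{approx}. The set $W^2_{d_j}\cap W^2_{d_{j+1}}$ is $d_j$ times a fixed set with interior. So, in any norm on the coefficients,
\begin{equation}\label{increments}
\|P_{j+1,m}-P_{j,m}\|\lesssim d_j^{-m}\big(\rho_k(d_j)+\rho_k(d_{j+1})\big).
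\end{equation}

(1): Lemma \ref{converse} shows that (a) implies (b). Assume (b) and take $k=\lfloor s\rfloor$, so that $\rho_k(d)=O(d^s)$. By \eqref{increments}, the $P_j$ converge to a real polynomial $P$, with $|P-P_j|\lesssim d_j^s$ for $|z|\le Md_j$. This gives (a).

Since $s>1$, (b) also gives $\rho_0(d)=O(d)$, so $J_f(id\one)$ is bounded. The upper bound in Lemma \ref{augur}, with $E=Q_d$, $r=d$ and $y=d^s$, now gives (c). The lower bound, with $E=Q_{d/2}$ and $r=d/2$, shows that (c) implies (b).

\smallskip
(2): By Lemma \ref{converse} the condition $\mu(Q_d)=o(d^{n+k})$ is necessary, so we assume it. Then $\rho_k(d)=o(d^k)$. By \eqref{increments}, for $m<k$ the $P_{j,m}$ converge with error $o(d_j^{k-m})$. Hence $f$ is regular to order $k$ if the $P_{j,k}$ converge. Conversely, if $f=P+o(|z|^k)$ with $\deg P\le k$, then $P-P_j=o(d_j^k)$ on $W_{d_j}^2$, and the $P_{j,k}$ converge.

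Write $k=2N-1$ and $d=d_j$. Let $U$ be a closed cube in $(0,\infty)^n$. Applying $\Delta_d$ to the slices of $f-P_j$ gives
\begin{equation}\label{top}
P_{j,k}(v)=\Delta_d\big[f(x+\zeta v)\big]+o(1),
\end{equation}
uniformly for $x\in Q_d$ and $v\in U$. For $x=0$, the first term on the right is nonnegative and nondecreasing in $j$, by \eqref{divided}. If $I_j=\int_UP_{j,k}(v)\dd v$ is bounded, the $P_{j,k}$ therefore converge in $L^1(U)$, and hence coefficientwise. So $f$ is regular to order $k$ if and only if $I_j$ is bounded.

Now average \eqref{top} over $x\in Q_d$ and integrate over $U$. The term $b'$ and the range $|s|\ge1$ in \eqref{divided} contribute at most $2\im f(x+iv)$. By Lemma \ref{slice},
\[
I_j=O(1)+\frac1\pi\int_{-1}^1\frac{\beta(s)\dd s}{\prod_l(s^2+l^2d^2)},\qquad\beta(s)=\frac1{(2d)^n}\int_U\mu(Q_d+sv)\dd v.
\]
For fixed $t$, the $v$ with $t\in Q_d+sv$ form a cube with center $t/s$ and side $2d/|s|$. Thus
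\[
\beta(s)\lesssim\max(|s|,d)^{-n}\mu\big((sU)^d\big),
\]
and $\beta(s)\ge(2|s|)^{-n}\mu(sU)$ once $d/|s|$ is less than the side of $U$.

Suppose that $f$ is regular to order $k$, and take $U=[1/(2K),1]^n$. Fatou's lemma gives $\int_{-1}^1|s|^{-n-k-1}\mu(sU)\dd s<\infty$. Each $t\in\Lambda_K$ lies in $sU$ for all $s$ of the appropriate sign with $|t|\le|s|\le2|t|$. So the integral over $\Lambda_K\cap Q_1$ is finite.

Suppose instead that this integral is finite. Take $U=[1,1+\ep]^n$, where $0<\ep<1$ and $1+2\ep\le K(1-\ep)$. The range $|s|\le d/\ep$ contributes $O(d^{-n-k}\mu(Q_{3d/\ep}))=o(1)$ to $I_j$. For $|s|>d/\ep$,
\[
(sU)^d\subset s[1-\ep,1+2\ep]^n\subset\Lambda_K,
\]
and $|t|\asymp|s|$ on this set. So this range contributes at most a constant times $\int_{\Lambda_K\cap Q_3}|t|^{-n-k}\dd\mu$. Hence $I_j$ is bounded.

\smallskip
(3): If $f$ is $t^{k+1}$-regular, then the sum in \eqref{dini} is finite. By \eqref{increments}, the $P_j$ converge to a real polynomial $P$, and $f=P+o(|z|^k)$ nontangentially.

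For the failure of the converse, let $0<c<1$ and consider the Pick function
\[
g_c(z,w)=\Big(\frac1z+\frac1{w-c}\Big)^{-1}=z-\frac{z^2}{z+w-c}.
\]
On a Stolz region, $|g_c-z|/|(z,w)|$ is bounded uniformly in $c$, and it tends to $0$ at the origin for each $c$. Hence $f=\sum_{l\ge1}2^{-l}g_{c_l}$ is regular to order $1$ for any choice of the $c_l$. The measure of $g_c$ is $\pi t_1^2\dd t_1$ on the line $t_1+t_2=c$. The part with $c<t_1<1$ gives $\int_{Q_1}|t|^{-3}\dd\mu_{g_c}\ge\pi\log(1/c)$. So $f$ is not $t^2$-regular when $c_l=\exp(-4^l)$.
\end{proof}

\section{The extended theory for the Schur class}

Let $\Phi$ be a Schur function. Since
\begin{equation}\label{cayley}
\im f_\alpha=\frac{1-|\Phi|^2}{|\alpha-\Phi|^2},
\end{equation}
we always have $J_\Phi\le4J_{f_\alpha}$. The reverse comparison breaks down where $\Phi$ is near the pole $\alpha$. This is the obstacle noted in \cite[Section 7.1]{pst}.

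\subsection{Avoiding the pole}
For $x\in\R^n$ and $r,y>0$, put
\[
V(x)=V_{r,y}(x)=\int_{-r}^rJ_\Phi\big(x+(s+iy)\one\big)\dd s.
\]

\begin{lemma}\label{escape}
For $|s|\le r$,
\[
\big|\Phi(x+(s+iy)\one)-\Phi(x+i(y+r)\one)\big|\le\sqrt{2V(x)}.
\]
\end{lemma}
\begin{proof}
Let $h(\zeta)=\Phi(x+\zeta\one)$. The Schwarz-Pick lemma gives $|h'|\le J_h$. So $|h-h(s+iy)|$ is at most $V(x)$ on the segment $[-r,r]+iy$, and it is at most $2$ everywhere. In the half plane $\im\zeta>y$, this segment has harmonic measure $1/2$ at $i(y+r)$. Apply the two constants theorem.
\end{proof}

In the next two lemmas we assume that $\Phi$ has a nontangential limit $\omega\in\T$. We fix $\alpha\ne\omega$, let $\mu$ and $\mu_x$ be the measures of $f_\alpha$, and put
\[
\MM(d)=\sup_{|x|\le d}\mu_x(-d,d).
\]
Note that $\mu(\{0\})=0$ by \eqref{noatom}.

\begin{lemma}\label{transfer}
For each $K\ge1$ there is an $A_K$ with the following properties for all small $r$ and all $0<y\le Kr$. If $|x|\le Kr$, then
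\begin{equation}\label{truncated}
\min\{\mu_x(-r/2,r/2),\,y\}\le A_K\,yV(x).
\end{equation}
If $E$ is a Borel set with $E^{r/2}\subset Q_{Kr}$, then
\begin{equation}\label{untruncated}
\mu(E)\le2A_K\max\{y,\MM(Kr)\}\int_{E^{2r}}J_\Phi(x+iy\one)\dd x.
\end{equation}
\end{lemma}
\begin{proof}
Let $\delta=|\omega-\alpha|/4$. If $V(x)\ge\delta^2/2$, then \eqref{truncated} holds with any $A_K\geq2/\delta^2$. Suppose $V(x)<\delta^2/2$. For small $r$ we have $|\Phi(x+i(y+r)\one)-\omega|\le\delta$. By Lemma \ref{escape}, $|\Phi-\alpha|\ge2\delta$ on the segment defining $V(x)$. So $J_{f_\alpha}\lesssim J_\Phi$ there, by \eqref{cayley}. The lower bound in Lemma \ref{augur}, applied to the slice, gives $\mu_x(-r/2,r/2)\lesssim yV(x)$. This proves \eqref{truncated}.

Whichever term attains the minimum in \eqref{truncated}, we have
\[
\mu_x(-r/2,r/2)\le A_K\max\{y,\MM(Kr)\}V(x).
\]
Integrate over $E^{r/2}$ and use \eqref{sandwich} to get \eqref{untruncated}.
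\end{proof}

When $n\ge2$, an integral bound for $J_\Phi$ controls only most of the slices. To control all of them, we majorize the slice masses by a band-limited function and propagate smallness with the Poisson-Jensen inequality. This device is familiar from the Logvinenko-Sereda theorem; see \cite{hj}.

\begin{lemma}\label{uniform}
Let $\la$ be a gauge, tame if $n\ge2$. Suppose that
\[
d^{1-n}\int_{Q_d}J_\Phi(x+i\la(d)\one)\dd x\to0\quad\text{as }d\to0.
\]
Then $\MM(d)=O(\la(Bd))$ for some $B>0$.
\end{lemma}
\begin{proof}
If $n=1$, use \eqref{truncated} with $x=0$, $r=4d$ and $y=\la(4d)$. Since $V(0)\to0$, we get $\MM(d)\le\mu(-2d,2d)\le\la(4d)$ for small $d$.

Let $n\ge2$. Redefine $\la(t)=\la(1)t^2$ for $t\ge1$. After enlarging $A$, the function $\kappa$ associated with $\la$ then satisfies $\kappa(s)\le A\kappa(t)$ for all $0<t\le s$. We will choose $L\ge2$ and an integer $m\ge1$ depending only on $n$ and $A$, and put $B=3L2^m$.

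Take $r=2Ld$ and $y=\la(3Ld)$. The hypothesis at scale $3Ld$ gives $\int_{Q_d}V(x)\dd x=o(d^n)$. By \eqref{truncated}, there is a $d_*>0$ such that for $d<d_*$,
\begin{equation}\label{good}
\mu_x(-Ld,Ld)\le\la(3Ld)
\end{equation}
on a set $G\subset Q_d$ with at least half the volume of $Q_d$.

For $\eta>0$ put
\[
w(t)=\la(Bt)+\eta,\qquad S=\max\Big\{1,\ \sup_{t>0}\frac{\MM(t)}{w(t)}\Big\}.
\]
By \eqref{crude}, Lemma \ref{sp} and \eqref{poisson}, $\MM(t)\lesssim1+t^2$. So $S$ is finite, and the supremum over $t\ge d_*$ has a bound $S_*\geq1$ independent of $\eta$. It suffices to bound $S$ independently of $\eta$.

Fix $d<d_*$ and let $N=\lceil3A\kappa(Bd)\rceil$, so that $N\le4A\kappa(Bd)$. Summing the tameness inequality over dyadic steps above and below $Bd$ gives
\begin{equation}\label{tameuse}
w(Rd)\le R^Nw(d)\ \ (R\ge2),\qquad\log\frac{\la(Bd)}{\la(3Ld)}\ge\frac{mN}{4A^2}-m.
\end{equation}
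Fix a Schwartz function $\phi$ on $\R$ with $0\le\phi\le1$, $\phi\ge1/2$ on $[-1,1]$, and $\supp\widehat\phi\subset[-1,1]$. Below, $c_0,c_1,\dots$ are constants greater than $1$ that depend only on $n$ and $\phi$. Define
\[
H(x)=\int\phi(s/d)^N\dd\mu_x(s).
\]
This function is continuous, by \eqref{crude} and the continuity of $\mu_x$. Also $\mu_x(-d,d)\le2^NH(x)$.

We have $\phi(s)\le c_0s^{-2}$. If $R\ge2$ and $|x|\le Rd$, then by \eqref{tameuse} the range $|s|\ge Rd$ contributes to $H(x)$ at most
\[
\sum_{l\ge0}\Big(\frac{c_0}{(2^lR)^2}\Big)^N\MM(2^{l+1}Rd)\le2\Big(\frac{2c_0}R\Big)^NSw(d).
\]
Take $R=2+|x|/d$ for general $x$. For $x\in G$, take $R=L$ and use \eqref{good}. We obtain
\begin{equation}\label{Hbounds}
\begin{aligned}
H(x)&\le c_1^N(2+|x|/d)^NSw(d)&&(x\in\R^n),\\
H(x)&\le c_1^N\ep\,Sw(d)&&(x\in G),
\end{aligned}
\end{equation}
where
\[
\ep=\frac{\la(3Ld)}{S\la(Bd)}+L^{-N}.
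\]

By Lemma \ref{slice}, $\widehat H$ is $\widehat\mu$ times a Schwartz function of $\xi\cdot\one$ supported in $[-N/d,N/d]$. On $\supp\widehat\mu\subset\Gamma\cup-\Gamma$ we have $|\xi|\le|\xi\cdot\one|$. So $H$ has spectrum in $[-N/d,N/d]^n$. By the Paley-Wiener-Schwartz theorem, $H$ is entire and is bounded by a polynomial times $\exp(\frac Nd\sum_l|\im z_l|)$.

A function $h$ of one variable with such a bound satisfies
\[
\log|h(x+iy)|\le \frac Nd|y|+(\mathcal P_{|y|}*\log|h|)(x),
\]
where $\mathcal P$ is the Poisson kernel. Average over the circle of radius $d$ about a real point $x$. By subharmonicity,
\[
\log|h(x)|\le N+\int p(t)\log|h(x+td)|\dd t,
\]
where $p(t)=\frac1{2\pi}\int_0^{2\pi}\mathcal P_{|\sin\theta|}(t-\cos\theta)\dd\theta$. This $p$ is a probability density which is bounded below on $[-2,2]$ and is $O(t^{-2})$ at infinity.

Apply the inequality to $H$ in each variable in turn, at a point with $|x|\le d$. The product density gives $(G-x)/d$ mass at least some $\vartheta\in(0,1)$ depending only on $n$. It also integrates $\log(3+|t|)$. So \eqref{Hbounds} yields $H(x)\le c_2^N\min(\ep,1)^\vartheta Sw(d)$. Therefore
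\[
\frac{\MM(d)}{w(d)}\le c_3^NL^{-N\vartheta}S+c_3^N\Big(\frac{\la(3Ld)}{\la(Bd)}\Big)^\vartheta S^{1-\vartheta}.
\]
Choose $L$ with $c_3L^{-\vartheta}\le1/2$, and $m$ with $\vartheta m\ge4A^2\log c_3$. By \eqref{tameuse}, the right side is at most $S/2+e^mS^{1-\vartheta}$. Taking the supremum over $d$ gives $S\le\max\{S_*,(2e^m)^{1/\vartheta}\}$. Now let $\eta\to0$.
\end{proof}

\subsection{The Julia-Carath\'eodory theorem and conformal invariance}
We now prove Part (2) of Theorem \ref{main}.

\begin{theorem}\label{schurthm}
Let $\gamma$ be a gauge, tame if $n\ge2$. A Schur function $\Phi$ is $\gamma$-regular if and only if $TJ_{\Phi,\gamma(Ct)}<\infty$ for some $C>0$.
\end{theorem}
\begin{proof}
If some $f_\alpha$ is $\gamma$-regular, use Theorem \ref{pickthm} and $J_\Phi\le4J_{f_\alpha}$.

Conversely, let $\la(t)=\gamma(Ct)$, which is tame if $\gamma$ is, and suppose that $TJ_{\Phi,\la}<\infty$. By \eqref{Tj} and Lemma \ref{sp}, $\sum T_j<\infty$ and $\Phi$ has a nontangential limit $\omega\in\T$. Fix $\alpha\ne\omega$. We have
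\[
d^{1-n}\int_{Q_d}J_\Phi(x+i\la(d)\one)\dd x\le2\int_{Q_d}J_\Phi\big(x+i\la(|x|)\one\big)\frac{\dd x}{|x|^{n-1}}\to0,
\]
so Lemma \ref{uniform} applies. Use \eqref{untruncated} with $E=\Sigma_j$, $r=d_{j+3}$ and $y=\la(d_{j-1})$. For some $B'$ and all large $j$, it gives
\[
d_j^{1-n}\mu(\Sigma_j)\lesssim\la(B'd_j)\,T_j.
\]
Divide by $\la(B'd_j)$ and sum over $j$ to see that $f_\alpha$ is $\gamma$-regular.
\end{proof}

The amortized quotient transfers in the same way.

\begin{corollary}\label{amortdisk}
Suppose either that $n=1$ and $\la$ is positive and $O(t)$, or that $n$ is arbitrary and $\la(t)=t^s$ with $s\geq1$. Then $AJ_{\Phi,\la}$ is bounded if and only if $AJ_{f_\alpha,\la}$ is bounded for some $\alpha$. In particular, criteria {\rm(A)} and {\rm(C)} hold on the disk.
\end{corollary}
\begin{proof}
One direction follows from $J_\Phi\le4J_{f_\alpha}$. Suppose that $AJ_{\Phi,\la}$ is bounded. By Lemma \ref{sp}, $J_\Phi(id\one)$ is bounded and $\Phi$ has a nontangential limit $\omega\in\T$. Fix $\alpha\ne\omega$.

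If $n=1$, then $V_{d,\la(d)}(0)=2d\,AJ_{\Phi,\la}(d)\to0$. By Lemma \ref{escape}, $\Phi\to\omega$ uniformly on $[-d,d]+i\la(d)$. So $J_{f_\alpha}\lesssim J_\Phi$ there.

If $\la(t)=t^s$, then Lemma \ref{uniform} and \eqref{untruncated}, with $E=Q_{d/2}$, $r=d/4$ and $y=d^s$, give $\mu(Q_{d/2})=O(d^{n+s})$. Since $J_{f_\alpha}(id\one)$ is bounded, the upper bound in Lemma \ref{augur} finishes the proof.
\end{proof}

Conformal invariance does not require tameness.

\begin{theorem}\label{invariance}
Let $n\ge1$ and let $\gamma$ be any gauge. A $\gamma$-regular Schur function has a nontangential limit $\omega\in\T$, and $f_\alpha$ is $\gamma$-regular for every $\alpha\ne\omega$.
\end{theorem}
\begin{proof}
Let $f_\beta$ be $\gamma$-regular, with measure $\nu$. By Theorem \ref{pickthm} and \eqref{Tj}, $\sum\im f_\beta(id_j\one)<\infty$. So $\omega$ exists, by Lemma \ref{sp} and $J_\Phi\le4J_{f_\beta}$. Fix $\alpha\ne\omega$ and let $\mu$ be the measure of $f_\alpha$.

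Let $K=17$, $|x|\le Kr$ and $0<y\le r$. Lemma \ref{augur}, applied to the slice of $f_\beta$, gives
\[
V(x)\le\frac{4\nu_x(-2r,2r)}y+o(1)
\]
uniformly as $r\to0$. If $r$ is small and $y>16A_K\nu_x(-2r,2r)$, then $A_KV(x)<1$. In that case \eqref{truncated} forces $\mu_x(-r/2,r/2)\le y$. Such $y\le r$ exist, because $\nu_x(-2r,2r)=o(r)$ by \eqref{crude}. Hence
\[
\mu_x(-r/2,r/2)\le16A_K\nu_x(-2r,2r).
\]
Take $r=d_{j+4}$ and integrate over the $r/2$-neighborhood of $\Sigma_j$. By \eqref{sandwich}, $\mu(\Sigma_j)\lesssim\nu(\Sigma_j^*)$ for large $j$. Since $\mu(\{0\})=0$, the function $f_\alpha$ is $\gamma$-regular.
\end{proof}

\subsection{A counterexample on the bidisk}
A gauge with long flat stretches allows a large mass to sit on a thin set of slices, where the truncation in \eqref{truncated} hides it. This gives Part (3) of Theorem \ref{main}.

\begin{theorem}\label{counter}
There are a gauge $\gamma$ with $\gamma(t)\le t^2$ and an analytic $\ph:\D^2\to\D$ whose associated Schur function is not $\gamma$-regular, although its total Julia quotient for $\gamma(Ct)$ is finite for some $C$.
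\end{theorem}
\begin{proof}
We first work on $\Pi^2$. For $l\ge1$, let $R_l=4^{-l^2}$ and $c_l=4R_{l+1}$. The real span of the functions $1/(t-w)$, $t>2$, is dense in $C[-1,1]$. By approximating a tall narrow spike, we find a finite sum $B_l(w)=\sum_m\beta_m/(t_m-w)$ in this span with
\[
\int_{-c_l}^{c_l}B_l^2>1,\qquad\int_{-1}^1\frac{B_l^2}{1+B_l^2}<2^{-l}R_{l+1}.
\]
Put $\gamma_0=R_1^2$. Given $\gamma_{l-1}$, choose $0<\gamma_l\le\min(\gamma_{l-1},R_{l+1}^2)$ so small that
\begin{equation}\label{spike}
\int_{-1}^1\frac{|B_l(s+i\gamma_l)|^2}{1+|B_l(s+i\gamma_l)|^2}\dd s<2^{-l}R_{l+1},
\end{equation}
and so that $b=\sqrt{\gamma_l}B_l$ and $a=\sqrt{\gamma_l}\sum_m|\beta_m|/(t_m-w)$ satisfy
\[
|a|\le c_l/8,\qquad|a'|\le2^{-l},\qquad|b|\le2^{-l}\min(c_l/4,\gamma_{l-1})
\]
for $|w|\le3/2$. Let $\gamma=\gamma_l$ on $[R_{l+1},R_l)$ and $\gamma=\gamma_0$ on $[R_1,\infty)$. Define
\[
g_l(z,w)=a(w)-\frac{b(w)^2}\sigma,\qquad\sigma=z+w-c_l+a(w).
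\]
A calculation gives
\begin{equation}\label{img}
\im g_l=\im a-2\im b\,\re(b/\sigma)+|b/\sigma|^2\im\sigma.
\end{equation}
On $\Pi^2$ we have $|\im b|\le\im a\le\im\sigma$. Therefore
\[
0\le\im g_l\le2\im a+2|b/\sigma|^2\im\sigma,
\]
and $g_l$ is a Pick function.

Consider a point $x+iy\one$ with $0<|x|<1$ and $y=\gamma(|x|)$. There $\im a\le2^{-l}y$ and $2y\le\im\sigma\le3y$, so $J_{g_l}\le2^{1-l}+6|b/\sigma|^2$. If $|x|<R_{l+1}$, then $|\re\sigma|\ge c_l/4$. If $|x|\ge R_l$, then $\im\sigma\ge\gamma_{l-1}$. In both cases $|g_l|+J_{g_l}\lesssim2^{-l}$. So $f=\sum g_l$ converges absolutely at one point, and hence locally uniformly by the Schwarz-Pick lemma. In the same way, $f(id\one)$ is bounded for $d\le1$.

Let $\Phi=(f-i)/(f+i)$, so that $f=f_1$ and $J_\Phi\le4J_f/|f+i|^2$. On the part of the floor with $R_{l+1}\le|x|<R_l$, we have $f=-b^2/\sigma+O(1)$ and $J_f\lesssim1+|b/\sigma|^2$. Since $|f+i|\ge1$, it follows that $|f+i|\gtrsim1+|b^2/\sigma|$. Thus
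\[
J_\Phi\lesssim1+\frac{|b|^2}{(|\sigma|+|b|^2)^2}.
\]
For fixed $x_2$, the integral of the last term in $x_1$ is $O(|b|^2/(\gamma_l+|b|^2))$. By \eqref{spike},
\[
TJ_{\Phi,\gamma}\lesssim\int_{Q_1}\frac{\dd x}{|x|}+\sum_l2^{-l}<\infty.
\]

Next let $y\to0$ in \eqref{img}, with $|x_2|<1$. The first two terms tend to $0$ locally in $L^1$. The third tends to the measure $\pi b(x_2)^2\dd x_2$ on the curve $x_1=c_l-x_2-a(x_2)$. The arc with $|x_2|<c_l$ lies in $Q_{3c_l}$, so $\mu_f(Q_{3c_l})\ge\pi\gamma_l$. Given $C$, we have $3Cc_l<R_l$ for large $l$, and then
\[
\int_{Q_{3c_l}}\frac{\dd\mu_f(t)}{|t|\gamma(C|t|)}\ge\frac\pi{3c_l}\to\infty.
\]
Thus $f$ is not $\gamma$-regular.

Finally, let $Z(z,w)=(\tan z,\tan w)$. Since $\tan z=i(1-e^{2iz})/(1+e^{2iz})$, the Schur function $\Phi\circ Z$ comes from a function $\ph$ on $\D^2$. Near $0$, the points $Z(x+iy\one)$ and $Z(x)+iy\one$ are a bounded hyperbolic distance apart, and $x\mapsto Z(x)$ is bi-Lipschitz. By Lemma \ref{sp}, the property that $TJ_{h,\gamma(Ct)}$ is finite for some $C$ is the same for $h$ and $h\circ Z$. So $\Phi\circ Z$ has this property, while $f\circ Z$ is not $\gamma$-regular, by Theorem \ref{pickthm}. Since $f\circ Z$ is bounded along $id\one$, the function $\Phi\circ Z$ does not have nontangential limit $1$. By Theorem \ref{invariance}, it is not $\gamma$-regular.
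\end{proof}

\section{Commentary}

Two questions are left open.

\subsection{Irregular gauges}
Tameness enters only through Lemma \ref{uniform}, and only for Schur functions of at least two variables. Theorem \ref{counter} shows that some condition is needed there. We have not determined the exact class of gauges for which Part (2) of Theorem \ref{main} holds when $n\ge2$.

\subsection{Even orders}
The first paragraph of the proof of Theorem \ref{expansion}(2) applies to every integer $k\ge1$. It shows that $f$ is regular to order $k$ exactly when $\mu(Q_d)=o(d^{n+k})$ and the $P_{j,k}$ converge. For even $k$, the positivity in \eqref{divided} is no longer available and convergence can depend on cancellation between the two halves of $\Lambda_K$. We expect a criterion in terms of principal values.

\end{document}
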